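\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:} }{
\mbox{}\hspace{\fill}\rule{1ex}{1ex}\vspace{1.5ex}}

\begin{document}

\title{Slope Functions for Records and Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \textbf{Abstract} We show that a continuous distribution is determined by the regression of an order statistic or record value on any earlier one, whatever the lag and whatever the form of the regression function. The same holds for generalized order statistics. No density is required, and no tail condition beyond the existence of the regression. We also treat regression on later variables, solve the linear regression problem for weak records at all lags, and prove a convergence theorem for regression functions that yields a criterion for extreme value convergence. The method is to read the regression as a slope function, which characterizes a location family on the integrated hazard scale.
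\end{quotation}

\section{Introduction}

Ferguson (1967) put a simple question: for which continuous distributions is the regression of an order statistic on its predecessor linear? He found the exponential, power and Pareto distributions, and pointed out that the case of non-adjacent order statistics was unresolved. Behind this lies a more basic question. Let $X_1,X_2,\ldots$ be the order statistics or the record values from a continuous distribution, and let $g$ be a known continuous and strictly monotone function. Does the single regression function
\begin{equation}
\xi(x)=\mathrm{E}\{g(X_{r+\ell})\mid X_r=x\} \label{xi}
\end{equation}
determine the parent distribution?

For lag $\ell=1$ the answer is yes, by an explicit inversion formula, cf.~Franco and Ruiz (1995, 1996). For larger lags most authors have assumed $\xi$ to be linear in $g$. The theorem of Lau and Rao (1982) on the integrated Cauchy equation then applies, see Dembi\'nska and Weso\l owski (1998, 2000) and Bieniek and Szynal (2003). For general $\xi$ and absolutely continuous parents, Bieniek and Maci\k{a}g (2018) reduced the question to uniqueness for a system of differential equations with non-standard boundary conditions. To our knowledge it has remained open for $\ell\ge3$, with one recent exception. Dietrich (2026) proved the conjecture of Genest et al.~(2011) that an Archimedean copula is determined by its Kendall distribution. This gives a positive answer when $X_{r+\ell}$ is the sample maximum and $g$ is bounded, see Remark \ref{kendall}. It leaves open the records, the intermediate order statistics, and every case where $g(X_r)$ is unbounded.

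We show here that the answer is always yes. Our starting point is the slope function of J\o rgensen, Goegebeur and Mart\'{\i}nez (2007), their analogue for extremes of the variance function of Morris (1982). They express the slope of a monotone function in terms of its value, and show that the result characterizes a location family and controls its convergence. The regression (\ref{xi}) is an object of the same kind, with the derivative replaced by an increment over a random lag. The first-order differential equation behind their results is then lost, and we replace it by a Harnack inequality.

Section \ref{secBasic} sets up the notation. Section \ref{secSlope} introduces lagged slope functions and proves that they characterize location families. Section \ref{secReg} answers the question above, and the corresponding questions for regression on a later variable and on two variables. Section \ref{secWeak} solves the linear regression problem for weak records from a discrete parent, left open for $\ell\ge5$ by Karczewski and Weso\l owski (2015). Section \ref{secConv} contains the convergence theorem and its application to extremes.

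\section{Basic framework\label{secBasic}}

\subsection{Ordered variables}

Let $F$ be a continuous distribution function with survival function $G=1-F$, and put $\mathcal{C}=\{0<F<1\}=(a,b)$. The integrated hazard function $H=-\log G$ is continuous and nondecreasing on $\mathcal C$, with $H(a+)=0$ and $H(b-)=\infty$. Let $Q(y)=\inf\{x\in\mathcal C:H(x)\ge y\}$.

Given positive parameters $\gamma_1,\gamma_2,\ldots$ and independent standard exponential variables $E_i$, the \emph{generalized order statistics} (Kamps, 1995; Cramer and Kamps, 2003) are
\[
X_j=Q(T_j),\qquad T_j=E_1/\gamma_1+\cdots+E_j/\gamma_j .
\]
The choice $\gamma_j=n-j+1$ gives the order statistics of a sample of size $n$, and $\gamma_j=k$ gives the $k$th records, with $k=1$ for ordinary records. Progressively censored and sequential order statistics are further special cases.

Since $H(X_j)=T_j$, the conditional distribution of $X_{r+\ell}$ given $X_r=x$ is that of
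\begin{equation}
Q\{H(x)+Z\},\qquad Z=T_{r+\ell}-T_r. \label{cond}
\end{equation}
We always use this version, which is defined for every $x\in\mathcal C$.

\subsection{Regular lags}

We need only rough information about $Z$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the distribution of $Z$, and $A\asymp B$ if also $B\lesssim A$.

\begin{definition}
A positive random variable $Z$ is a \emph{regular lag} if it has a density $\phi$ such that, for some $\alpha,\beta\ge0$ and $\gamma>0$,
\[
\phi(z)\asymp\varrho(z)e^{-\gamma z}\ \text{ for }z>0,\qquad
\varrho(z)=\begin{cases}z^{\alpha},&0\le z\le1,\\ z^{\beta},&z\ge1,\end{cases}
\]
where $0^0=1$.
\end{definition}

The function $\varrho$ is continuous and nondecreasing, and $\varrho(2z)\lesssim\varrho(z)$. With $S(z)=P(Z>z)$ we have
\begin{equation}
\begin{gathered}
\varrho(z+z')\lesssim\varrho(z)+\varrho(z'),\qquad \varrho(z)\le\varrho(1+z)=(1+z)^\beta,\\
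S(z)\asymp(1+z)^\beta e^{-\gamma z}.
\end{gathered} \label{rho}
\end{equation}

The lag in (\ref{cond}) is regular. Its density is positive and continuous on $\mathbb R_+$, and behaves like a multiple of $z^{\ell-1}$ at $0$ and of $z^\beta e^{-\gamma z}$ at $\infty$. Here $\gamma$ is the least of $\gamma_{r+1},\ldots,\gamma_{r+\ell}$, and $\beta+1$ is its multiplicity. Table \ref{lags} lists the main cases.

\begin{table}[tb]
\caption{Regular lags. The last row is used in Section \ref{secRefl}.}
\label{lags}\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Model & $\phi(z)$ proportional to & $\alpha$ & $\beta$ & $\gamma$\\ \hline
Order statistics & $e^{-\gamma z}(1-e^{-z})^{\ell-1}$ & $\ell-1$ & $0$ & $n-r-\ell+1$\\
$k$th records & $z^{\ell-1}e^{-kz}$ & $\ell-1$ & $\ell-1$ & $k$\\
Reverse regression & $e^{-rz}(1-e^{-z})^{\ell-1}$ & $\ell-1$ & $0$ & $r$\\ \hline
\end{tabular}
\end{table}

\section{Lagged slope functions\label{secSlope}}

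\subsection{Motivation}

For a monotone hazard function $h$, J\o rgensen et al.~(2007) define the slope function as $h'\circ h^{-1}$. It is shared by all translates of $h$, and it determines them because its reciprocal is the derivative of $h^{-1}$.

We apply this construction to $Q$, and replace the derivative at $y$ by the mean increment $\mathrm{E}\,Q(y+Z)-Q(y)$. Evaluating it at $y=H(x)$ gives, by (\ref{cond}), the regression of $X_{r+\ell}-X_r$ on $X_r$. Translating $Q$ adds a constant to $H$, which corresponds to left truncation of the parent.

If $Z$ is exponential with rate $\gamma$, the resulting function $v$ still satisfies a first-order equation, with solution $\gamma H=\log v+\int dx/v$. For lag $\ell$ the equation for $Q$ is nonlinear and of order $\ell$, and there are no initial values. Uniqueness must therefore come from the monotonicity of $Q$ and its integrability at infinity.

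\subsection{Definition}

Let $I$ be an interval with right endpoint $b\le\infty$, where $b\notin I$. Let $\mathcal H(I)$ be the set of continuous nondecreasing functions $H:I\to\mathbb R$ with $H(b-)=\infty$. For such an $H$ define $Q$ as before, and put $\Delta(x,t)=H(t)-H(x)$.

\begin{definition}
The \emph{slope function} of $H\in\mathcal H(I)$ for the regular lag $Z$ is
\begin{equation}
v(x)=\mathrm{E}\,Q\{H(x)+Z\}-x=\int_x^bS\{\Delta(x,t)\}\,dt,\qquad x\in I. \label{v}
\end{equation}
\end{definition}

The two expressions agree because $Q(y)>t$ if and only if $H(t)<y$. Replacing $(Z,H)$ by $(\gamma Z,\gamma H)$ does not change $v$, so in the rest of this section and in the Appendix we take $\gamma=1$. Assume that $v$ is finite, and put
\[
s=e^{-H},\qquad M(x)=\int_x^bs(t)\,dt,\qquad N(x)=\int_x^b\{1+\Delta(x,t)\}^\beta s(t)\,dt .
\]
By (\ref{rho}),
\begin{equation}
M\le N\asymp sv. \label{MN}
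\end{equation}
The functions $M$ and $N$ are positive and nonincreasing. By dominated convergence they are continuous and tend to $0$ at $b$. Likewise $v$ is positive and continuous, and $x+v(x)$ is nondecreasing. We also note that, for $x\le y\le t$,
\begin{equation}
\{1+\Delta(x,t)\}^\beta\le2^\beta\left[\{1+\Delta(x,y)\}^\beta+\{1+\Delta(y,t)\}^\beta\right]. \label{split}
\end{equation}

\subsection{Characterization}

\begin{theorem}
\label{main}Let $Z$ be a regular lag. If $H_1,H_2\in\mathcal H(I)$ have the same finite slope function, then $H_1-H_2$ is constant.
\end{theorem}

The proof uses three lemmas, all under the assumptions of the theorem. We may take $I=[c,b)$. Quantities belonging to $H_i$ carry the subscript $i$, and
\[
w=s_2/s_1=e^{H_1-H_2}.
\]
We show that $w$ is a positive harmonic function for a suitable Markov kernel, and then follow the classical route from a Harnack inequality to a Liouville theorem. The first lemma limits how fast $H_1$ and $H_2$ can separate.

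\begin{lemma}
\label{compare}We have $w\asymp M_2/M_1$, and for $y\in I$
\begin{equation}
\int_y^b\left\{1+|\Delta_1(y,t)-\Delta_2(y,t)|\right\}^\beta s_1(t)\,dt\lesssim M_1(y). \label{moment}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{MN}), $w\asymp N_2/N_1$. Fix $x$, and choose $y>x$ with $N_1(y)=2^{-\beta-1}N_1(x)$. From (\ref{split}) we get
\[
N_1(x)\le2^\beta\left[\{1+\Delta_1(x,y)\}^\beta M_1(x)+N_1(y)\right],
\]
and hence
\begin{equation}
N_1(x)\lesssim\{1+\Delta_1(x,y)\}^\beta M_1(x). \label{N1}
\end{equation}
For $t\in[x,y]$ the monotonicity of the $N_i$ gives $w(t)\lesssim N_2(x)/N_1(y)\lesssim w(x)$. Thus $\int_x^ys_2\lesssim w(x)M_1(x)$. Moreover $\Delta_1(x,y)-\Delta_2(x,y)=\log\{w(y)/w(x)\}$ is bounded above by a constant, so $1+\Delta_1(x,y)\lesssim1+\Delta_2(x,y)$. Using (\ref{N1}) we obtain
\[
M_2(y)\le\frac{N_2(x)}{\{1+\Delta_2(x,y)\}^\beta}\lesssim\frac{w(x)N_1(x)}{\{1+\Delta_1(x,y)\}^\beta}\lesssim w(x)M_1(x).
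\]
Altogether $M_2\lesssim wM_1$. Interchanging the indices gives the reverse inequality.

It follows that $s_2/M_2\asymp s_1/M_1$. The functions
\[
L_i(y,t)=\log\frac{M_i(y)}{M_i(t)}=\int_y^t\frac{s_i(x)}{M_i(x)}\,dx
\]
therefore satisfy $L_2\asymp L_1$. Since $\Delta_1-\Delta_2=\log\{w(t)/w(y)\}$ differs from $L_1-L_2$ by at most a constant, we have $1+|\Delta_1-\Delta_2|\lesssim1+L_1$. The substitution $z=L_1(y,t)$ now bounds the left-hand side of (\ref{moment}) by a multiple of $M_1(y)\int_0^\infty(1+z)^\beta e^{-z}dz$.
\end{proof}

For $x\le t$ let $\underline\Delta$ and $\overline\Delta$ be the smaller and the larger of $\Delta_1(x,t)$ and $\Delta_2(x,t)$, and define
\[
\kappa=\min\{\overline\Delta,\underline\Delta+1\},\qquad K=\varrho(\kappa),\qquad P(x)=\int_x^bK(x,t)s_1(t)\,dt.
\]
As $\kappa$ is nondecreasing in both $\Delta_1$ and $\Delta_2$,
\begin{equation}
K(x,t)\ge\max\{K(x,y),K(y,t)\}\qquad\text{for }x\le y\le t. \label{mono}
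\end{equation}
Also $K\le(1+\Delta_i)^\beta$ for $i=1,2$, and $K(x,t)\ge1$ for $t$ near $b$. Hence $P$ is finite, positive, continuous and nonincreasing, with $P(b-)=0$.

\begin{lemma}
\label{kernel}There is a kernel $k\asymp K$ such that $u=w$ satisfies
\begin{equation}
\int_x^bk(x,t)\{u(t)-u(x)\}s_1(t)\,dt=0\qquad\text{for all }x\in I, \label{harm}
\end{equation}
the integral being absolutely convergent. Furthermore, for $x\le y$,
\begin{equation}
\int_y^bK(x,t)s_1(t)\,dt\lesssim K(x,y)M_1(y)+P(y). \label{tri}
\end{equation}
\end{lemma}

\begin{proof}
Put $k=K$ where $\Delta_1=\Delta_2$, and elsewhere
\[
k=\int_{\underline\Delta}^{\overline\Delta}\phi(z)\,dz\Big/\int_{\underline\Delta}^{\overline\Delta}e^{-z}\,dz .
\]
The denominator is $\asymp(\kappa-\underline\Delta)e^{-\underline\Delta}$. On the upper half of the interval $[\underline\Delta,\kappa]$ we have $z\ge\kappa/2$, and so $\phi(z)\gtrsim Ke^{-\underline\Delta}$. This gives $k\gtrsim K$. If $\kappa=\overline\Delta$, then $k\lesssim K$ because $\varrho$ is nondecreasing. If $\kappa=\underline\Delta+1$, the numerator is at most $S(\underline\Delta)\asymp Ke^{-\underline\Delta}$, and again $k\lesssim K$.

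By construction,
\[
S(\Delta_2)-S(\Delta_1)=k\left(e^{-\Delta_2}-e^{-\Delta_1}\right)=\frac{k(x,t)\{w(t)-w(x)\}s_1(t)}{s_2(x)} .
\]
Integrating over $t$ and using $v_1=v_2$ gives (\ref{harm}).

To prove (\ref{tri}), suppose first that $\overline\Delta(x,y)\le1$. Then $\kappa(x,y)=\overline\Delta(x,y)$, so $\kappa(x,t)\le\kappa(x,y)+\kappa(y,t)$ for $t\ge y$, and (\ref{tri}) follows from (\ref{rho}). Otherwise $\kappa(x,y)\ge1$, and
\begin{align*}
\kappa(x,t)&\le1+\underline\Delta(x,y)+\overline\Delta(y,t)\\
&\le2\kappa(x,y)+\kappa(y,t)+|\Delta_1(y,t)-\Delta_2(y,t)| .
\end{align*}
By (\ref{rho}) and (\ref{moment}), the left-hand side of (\ref{tri}) is then $\lesssim K(x,y)M_1(y)+P(y)+M_1(y)$. The last term is absorbed by the first, since $K(x,y)\ge1$.
\end{proof}

We call a continuous function $u$ on $I$ \emph{harmonic} if (\ref{harm}) holds with absolute convergence, and we put
\[
\bar u(y)=\frac1{M_1(y)}\int_y^bu(t)s_1(t)\,dt .
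\]

\begin{lemma}
\label{harnack}If $u\ge0$ is harmonic, then $\bar u(y)\lesssim u(x)$ for all $x\le y$ in $I$.
\end{lemma}

\begin{proof}
Let $U(x)=\int_x^bK(x,t)u(t)s_1(t)\,dt$. This function is nonincreasing by (\ref{mono}), and $u\asymp U/P$ by (\ref{harm}).

We first treat the case $x=y$. By (\ref{mono}) and (\ref{tri}) there is a constant $C_0\ge1$ such that
\[
P(y)\le C_0\{K(y,z)M_1(y)+P(z)\}\qquad\text{for }z>y.
\]
Choose $z$ with $P(z)=P(y)/(2C_0)$, so that $P(y)\le2C_0K(y,z)M_1(y)$. On $[y,z]$ we have $u\lesssim U(y)/P(z)\lesssim u(y)$. Beyond $z$,
\[
\int_z^bu(t)s_1(t)\,dt\le\frac{U(y)}{K(y,z)}\lesssim\frac{u(y)P(y)}{K(y,z)}\lesssim u(y)M_1(y).
\]
Hence $\bar u(y)\lesssim u(y)$, and in turn $U(y)\gtrsim\bar u(y)P(y)$.

Now let $x<y$, and let $x_*$ minimize $u$ on $[x,y]$. In equation (\ref{harm}) at $x_*$, the integral over $(x_*,y)$ is nonnegative. Therefore
\[
\int_y^bk(x_*,t)u(t)s_1(t)\,dt\le u(x_*)\int_y^bk(x_*,t)s_1(t)\,dt .
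\]
Put $B=K(x_*,y)M_1(y)+P(y)>0$. By (\ref{tri}) the right-hand side is $\lesssim u(x_*)B$. By (\ref{mono}) the left-hand side is
\[
\gtrsim K(x_*,y)M_1(y)\bar u(y)+U(y)\gtrsim\bar u(y)B.
\]
Thus $\bar u(y)\lesssim u(x_*)\le u(x)$.
\end{proof}

\begin{proof}
[of Theorem \ref{main}] Constants are harmonic, and so is $w$. Apply Lemma \ref{harnack} to $u=w-\inf w$. As $u$ takes arbitrarily small values, we find that $\bar w(y)\to\inf w$ as $y\uparrow b$. Now $\bar w=M_2/M_1\asymp w$ by Lemma \ref{compare}, so $w$ is bounded near $b$, and hence on $I=[c,b)$. We may therefore apply Lemma \ref{harnack} to $u=\sup w-w$ as well, and obtain $\bar w(y)\to\sup w$. It follows that $w$ is constant.
\end{proof}

\begin{remark}
Some condition on the lag is necessary. For $Z\equiv1$, the function (\ref{v}) is unchanged if $H$ is replaced by $\chi\circ H$, where $\chi$ is any increasing homeomorphism of $\mathbb R$ with $\chi(y+1)=\chi(y)+1$.
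\end{remark}

\begin{remark}
\label{kendall}Let $I=(0,1)$ and $S(z)=1-(1-e^{-z})^{d-1}$, and let $V$ be uniform on $I$. In the representation of McNeil and Ne\v{s}lehov\'a (2009), the radial variable $e^{H(V)}$ defines a $d$-dimensional Archimedean copula, whose Kendall distribution is that of $1-V-v(V)$. For this lag and a bounded interval, Theorem \ref{main} therefore follows from the theorem of Dietrich (2026), which also allows $H$ to have jumps or to be bounded above. That case is not new, and our proof does not use it.
\end{remark}

\section{Regression of ordered variables\label{secReg}}

In this section $F_1$ and $F_2$ are continuous distribution functions with the same interval $\mathcal C$. The function $g$ is continuous and strictly monotone on $\mathcal C$, and all regressions are assumed finite. We may take $g$ to be increasing. The $g(X_j)$ are then generalized order statistics from a continuous parent on $g(\mathcal C)$, so in the proofs we may assume that $g(x)=x$.

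\subsection{Forward regression}

We can now answer the question in the Introduction.

\begin{theorem}
\label{forward}Let $r,\ell\ge1$ and $\gamma_1,\ldots,\gamma_{r+\ell}>0$ be arbitrary. If $F_1$ and $F_2$ give the same regression function (\ref{xi}) on $\mathcal C$, then $F_1=F_2$. If the regressions agree on $[c,b)$ for some $c\in\mathcal C$, then the two distributions agree after left truncation at $c$.
\end{theorem}

\begin{proof}
By (\ref{cond}) and (\ref{v}), $\xi(x)-x$ is the slope function of the integrated hazard function for the regular lag $Z=T_{r+\ell}-T_r$. Theorem \ref{main} shows that $H_1-H_2$ is constant on any interval with right endpoint $b$ on which the regressions agree. If this interval is $\mathcal C$, the constant is zero because $H_1(a+)=H_2(a+)=0$.
\end{proof}

Our version of the regression is continuous, and it is constant across gaps in the support. For parents with a common support, it is therefore enough that the regressions agree almost surely under one of them.

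\subsection{Reflections\label{secRefl}}

To regress on a later variable, we assume that $\gamma_j-\gamma_{j+1}=m$ does not depend on $j$. This covers order statistics ($m=1$) and $k$th records ($m=0$). Put
\[
J(x)=\int_0^{H(x)}e^{-mt}\,dt,
\]
so that $J=F$ for order statistics and $J=H$ for records. The joint density of $T_1<\cdots<T_j$ is proportional to $\exp\{-m(t_1+\cdots+t_{j-1})-\gamma_jt_j\}$. Hence, given $X_j=x$, the variables $J(X_1),\ldots,J(X_{j-1})$ are uniform order statistics on $(0,J(x))$.

\begin{theorem}
\label{backward}Let $r,\ell\ge1$. The parents $F_1$ and $F_2$ give the same function $\mathrm{E}\{g(X_r)\mid X_{r+\ell}=x\}$ on $\mathcal C$ if and only if $J_1=\lambda J_2$ for some $\lambda>0$. For order statistics this means $F_1=F_2$, and for records it means $G_1=G_2^\lambda$.
\end{theorem}

\begin{proof}
Given $X_{r+\ell}=x$, the ratio $B=J(X_r)/J(x)$ has the $\mathrm{Beta}(r,\ell)$ distribution. The lag $Z=-\log B$ is regular, by Table \ref{lags}. The reflected function $\check H(x)=-\log J(-x)$ belongs to $\mathcal H(-\mathcal C)$, and for $t>x$
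\[
P(-X_r>t\mid X_{r+\ell}=-x)=S\{\check H(t)-\check H(x)\}.
\]
Thus $\mathrm{E}(-X_r\mid X_{r+\ell}=-x)-x$ is the slope function of $\check H$. By Theorem \ref{main} the regressions agree if and only if $\check H_1-\check H_2$ is constant. For order statistics $J(b-)=1$, which forces $\lambda=1$.
\end{proof}

For records, the only quantity that is not identified is thus the exponent $\lambda$, which plays the role of the index parameter in the extreme dispersion models of J\o rgensen et al.~(2007).

\subsection{Two-sided regression}

We keep the assumption on the $\gamma_j$ from Section \ref{secRefl}. When the conditioning variables lie on both sides, a maximum principle is all that is needed. Compare Yanev (2017), who characterizes the exponential distribution by such regressions of records under smoothness conditions.

\begin{proposition}
Let $i<j<k$, and let $F_1$ and $F_2$ be strictly increasing on $\mathcal C$. They give the same value of $\mathrm{E}\{g(X_j)\mid X_i=x,X_k=y\}$ for all $x<y$ in $\mathcal C$ if and only if $J_1=\lambda J_2$ for some $\lambda>0$.
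\end{proposition}

\begin{proof}
With $B\sim\mathrm{Beta}(j-i,k-j)$, the regression equals
\[
x+\int_x^yP\{B>\pi(t)\}\,dt,\qquad \pi(t)=\frac{J(t)-J(x)}{J(y)-J(x)} .
\]
This proves sufficiency. Conversely, suppose that $\pi_1\ne\pi_2$ for some pair $x<y$, and let $(x',y')$ be a component of the open set where they differ. The two functions agree at $x'$ and at $y'$. Passing to the pair $(x',y')$ therefore subjects both to the same increasing affine map. Their difference has a strict constant sign on $(x',y')$, so the regressions at $(x',y')$ differ. Equal regressions thus make $J_1$ an affine function of $J_2$, and both vanish at $a$.
\end{proof}

\subsection{Examples\label{secEx}}

The function $\mathrm{E}\,e^{\theta Z}$ increases from $0$ to $\infty$ on $(-\infty,\gamma)$. For $\zeta>-1$ we may hence define $\theta$ by
\begin{equation}
\mathrm{E}\,e^{\theta Z}=1+\zeta. \label{theta}
\end{equation}
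Consider the generalized Pareto distribution with integrated hazard function
\begin{equation}
H^\zeta(x)=\theta^{-1}\log(1+\zeta x)\qquad\text{for }x\ge0,\ 1+\zeta x>0, \label{gp}
\end{equation}
where $H^0(x)=x\,\mathrm{E}Z$. Inserting $Q(y)=(e^{\theta y}-1)/\zeta$, or $Q(y)=y/\mathrm{E}Z$, in (\ref{v}) gives the slope function $1+\zeta x$. Theorem \ref{forward} thus contains the known characterizations by linear regression.

Any other regression that can be calculated now gives a characterization too. For ordinary records, $Q(y)=y^2$ shows that a continuous parent with $\mathcal C=\mathbb R_+$ satisfies
\[
\mathrm{E}(X_{r+\ell}\mid X_r=x)=x+2\ell\sqrt x+\ell(\ell+1)\qquad\text{for all }x>0
\]
if and only if it is the Weibull distribution with $G(x)=e^{-\sqrt x}$.

\section{Weak records\label{secWeak}}

\subsection{Motivation}

Consider now a discrete parent with probabilities $p_j>0$ for $j=0,1,2,\ldots$. Put $G_j=\sum_{k\ge j}p_k$, and let $h_j=p_j/G_j$ be the hazard. A \emph{weak record} is an observation at least as large as all earlier ones. The weak records $W_1,W_2,\ldots$ form a Markov chain with transition operator
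\[
Af(j)=G_j^{-1}\sum_{k\ge j}p_kf(k).
\]
The problem is to find all parents such that
\begin{equation}
\mathrm{E}(W_{r+\ell}\mid W_r=j)=c_0+c_1j\qquad\text{for all }j. \label{lin}
\end{equation}

The lags $1$ and $2$ were treated by Stepanov (1993) and Weso\l owski and Ahsanullah (2001). L\'opez-Bl\'azquez (2004) proposed to reduce every lag to lag $1$, by inverting a polynomial in $A$. Karczewski and Weso\l owski (2015) showed that this is valid when $c_1<1$, the case of finite support, and when $\ell\le4$. For infinite support and $\ell\ge5$ they found that the operator need not be injective, and left the problem open. The reduction can nevertheless be carried out. As in Section \ref{secSlope}, we compare with a positive solution, which rules out the oscillating eigenfunctions responsible for the lack of injectivity.

\subsection{Characterization}

\begin{theorem}
Suppose that (\ref{lin}) holds for some $r,\ell\ge1$. Then $c_0>0$ and $c_1\ge1$. With $\theta=c_1^{1/\ell}$ and $\eta=c_0/(1+\theta+\cdots+\theta^{\ell-1})$ we have
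\[
\mathrm{E}(W_{r+1}\mid W_r=j)=\eta+\theta j\qquad\text{and}\qquad h_j=\frac{\theta}{\eta+\theta+(\theta-1)j}.
\]
In particular the parent is unique. It is geometric if $c_1=1$, and a Waring distribution if $c_1>1$.
\end{theorem}

\begin{proof}
Let $e(j)=j$, so that (\ref{lin}) reads $A^\ell e=c_0+c_1e$. We have $e<Ae<A^2e<\cdots$ wherever these are finite. Hence $c_0>0$ and $c_1\ge1$, and iterating (\ref{lin}) shows that all $A^ke$ are finite. The slope function $v=Ae-e$ for lag $1$ is positive and satisfies $A^\ell v=\theta^\ell v$. For each $\omega\in\mathbb C$ with $\omega^\ell=1$ put
\[
v_\omega=\sum_{k=0}^{\ell-1}(\omega\theta)^{-k}A^kv .
\]
Then $Av_\omega=\omega\theta v_\omega$ and $\sum_\omega v_\omega=\ell v$. Since each $A^kv$ is positive, we also have $|v_\omega|\le v_1$.

The identity $Af(j)=h_jf(j)+(1-h_j)Af(j+1)$, applied to $f=v_\omega$, gives
\begin{equation}
(1-h_j)v_\omega(j+1)=(1-\bar\omega h_j/\theta)\,v_\omega(j). \label{rec}
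\end{equation}
Consequently
\[
1\ge\frac{|v_\omega(n)|}{v_1(n)}=\frac{|v_\omega(0)|}{v_1(0)}\prod_{j<n}\frac{|1-\bar\omega h_j/\theta|}{1-h_j/\theta}.
\]
The $j$th factor is at least $1+(1-\mathrm{Re}\,\omega)h_j/\theta$, and $\sum h_j=\infty$ because $\prod(1-h_j)=0$. For $\omega\ne1$ the product therefore diverges. This forces $v_\omega(0)=0$, and then $v_\omega=0$ by (\ref{rec}). Hence $v=v_1/\ell$, so $v$ satisfies (\ref{rec}) with $\omega=1$.

The same identity applied to $f=e$ gives $v(j)=(1-h_j)\{v(j+1)+1\}$. Combining the two recursions, we find
\[
h_jv(j)=\theta(1-h_j)\qquad\text{and}\qquad v(j+1)-v(j)=\theta-1 .
\]
Thus $Ae=v(0)+\theta e$, and iteration shows that $v(0)=\eta$. Finally $h_j=\theta/\{\theta+v(j)\}$.
\end{proof}

We do not settle whether an arbitrary nonlinear regression of weak records determines a discrete parent. The representation (\ref{v}) is not available in that case.

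\section{Convergence of slope functions\label{secConv}}

\subsection{General convergence theorem}

J\o rgensen et al.~(2007) derive convergence of hazard location families from convergence of their slope functions. The next result, proved in the Appendix, does the same for lagged slope functions. Although $v_n(x)$ depends on the whole right tail of $H_n$, no uniform integrability is assumed.

\begin{theorem}
\label{conv}Let $Z$ be a regular lag. Let $H\in\mathcal H([c,b))$ and $H_n\in\mathcal H([c,b_n))$, where $\liminf b_n\ge b$, have finite slope functions $v$ and $v_n$. If $v_n(x)\to v(x)$ for every $x\in[c,b)$, then
\[
H_n(x)-H_n(c)\to H(x)-H(c),
\]
uniformly on compact subintervals of $[c,b)$.
\end{theorem}

In terms of Theorem \ref{forward}, pointwise convergence of the regression functions implies weak convergence of the parents, left truncated at $c$.

\subsection{Extreme convergence theorem}

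The linear slope functions of Section \ref{secEx} are fixed points under truncation and rescaling. Their domains of attraction give a criterion for extreme value convergence that applies to any one regression $v(x)=\mathrm{E}(X_{r+\ell}-X_r\mid X_r=x)$.

\begin{theorem}
Let $F$ be continuous, and let its integrated hazard function have finite slope function $v$ for a regular lag $Z$. Suppose that for some $\zeta>-1$ and all $x\ge0$ with $1+\zeta x>0$, we have $u+xv(u)<b$ for $u$ near $b$ and
\begin{equation}
\frac{v\{u+xv(u)\}}{v(u)}\to1+\zeta x\qquad\text{as }u\uparrow b. \label{asym}
\end{equation}
Then $G\{u+xv(u)\}/G(u)\to\exp\{-H^\zeta(x)\}$ for these $x$.
\end{theorem}

\begin{proof}
By a change of variable in (\ref{v}), the function $x\mapsto H\{u+xv(u)\}$ has the left-hand side of (\ref{asym}) as its slope function. The limit is the slope function of (\ref{gp}). Apply Theorem \ref{conv} with $c=0$ along any sequence $u_n\uparrow b$.
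\end{proof}

Convergence of the scaled excesses to a generalized Pareto distribution is equivalent to convergence of normalized maxima (Balkema and de Haan, 1974). Under (\ref{asym}), $F$ therefore lies in the max-domain of attraction with the extreme value index $\theta$ given by (\ref{theta}). For ordinary records, $\theta=1-(1+\zeta)^{-1/\ell}$.

\section*{Appendix: Proof of general convergence theorem}

We show that the sequence $H_n$ is relatively compact, that no mass escapes to the right in the limit, and then appeal to Theorem \ref{main}. Take $\gamma=1$ and $H_n(c)=H(c)=0$. The continuous nondecreasing functions $\xi_n(x)=x+v_n(x)$ converge pointwise to a continuous limit. They therefore converge uniformly, and are equicontinuous, on each compact subinterval of $[c,b)$. Here and below we discard finitely many $n$ when necessary.

For $z\ge0$ and $0<\varepsilon\le1$ we have $\varrho(z+\varepsilon/2)\gtrsim\varepsilon^\alpha(1+z)^\beta$, as is seen by considering $z\le1$ and $z\ge1$ separately. Integrating $\phi$ over $(z+\varepsilon/2,z+\varepsilon)$ gives
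\[
S(z)-S(z+\varepsilon)\gtrsim\varepsilon^{\alpha+1}S(z).
\]
For $x<y$ it follows from (\ref{v}) that
\begin{align*}
\xi_n(y)-\xi_n(x)&\ge\int_y^{b_n}\left[S\{\Delta_n(y,t)\}-S\{\Delta_n(x,t)\}\right]dt\\
&\gtrsim\min\{1,\Delta_n(x,y)\}^{\alpha+1}v_n(y).
\end{align*}
On a compact subinterval the $v_n$ are bounded away from zero, so the $H_n$ are equicontinuous there. By the Arzel\`a--Ascoli theorem it suffices to identify the limit $\tilde H$ of a locally uniformly convergent subsequence. This limit is continuous and nondecreasing, and by Fatou's lemma
\begin{equation}
\int_x^bS\{\tilde\Delta(x,t)\}\,dt\le v(x)\qquad\text{for }x\in[c,b). \label{fatou}
\end{equation}

Suppose that $H-\tilde H\to\infty$ at $b$. Then $H-\tilde H$ attains its minimum at some $x$. We have $\tilde\Delta(x,t)\le\Delta(x,t)$ for all $t>x$, with strict inequality near $b$. As $S$ is strictly decreasing, this contradicts (\ref{fatou}). Hence there are points $y_j\uparrow b$ along which $\tilde s/s$ is bounded, where $\tilde s=e^{-\tilde H}$. It follows that $\tilde H(b-)=\infty$. Since $sv\asymp N$ tends to $0$ at $b$, it also follows that
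\begin{equation}
\tilde s(y_j)v(y_j)\to0. \label{nomass}
\end{equation}

Fix $x$, and let $x\le y_i\le y_j$. By (\ref{rho}), (\ref{split}) and (\ref{MN}),
\begin{align*}
s_n(x)\int_{y_j}^{b_n}S\{\Delta_n(x,t)\}\,dt&\lesssim\{1+\Delta_n(x,y_i)\}^\beta M_n(y_j)+N_n(y_i)\\
&\lesssim\{1+\Delta_n(x,y_i)\}^\beta s_n(y_j)v_n(y_j)+s_n(y_i)v_n(y_i).
\end{align*}
Letting $n\to\infty$ along the subsequence, we obtain
\[
\tilde s(x)\left[v(x)-\int_x^{y_j}S\{\tilde\Delta(x,t)\}\,dt\right]\lesssim\{1+\tilde\Delta(x,y_i)\}^\beta\tilde s(y_j)v(y_j)+\tilde s(y_i)v(y_i).
\]
Now let first $j$ and then $i$ tend to infinity. By (\ref{nomass}) the right-hand side tends to zero, so equality holds in (\ref{fatou}). Thus $\tilde H$ belongs to $\mathcal H([c,b))$ and has slope function $v$. Theorem \ref{main} gives $\tilde H=H$, as required.

\section*{References}

\begin{itemize}
\item Balkema, A.A. and de Haan, L., Residual life time at great age, Ann. Probab. \textbf{2}, 792--804, (1974).

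\item Bieniek, M. and Maci\k{a}g, K., Uniqueness of characterization of absolutely continuous distributions by regressions of generalized order statistics, AStA Adv. Stat. Anal. \textbf{102}, 359--380, (2018).

\item Bieniek, M. and Szynal, D., Characterizations of distributions via linearity of regression of generalized order statistics, Metrika \textbf{58}, 259--271, (2003).

\item Cramer, E. and Kamps, U., Marginal distributions of sequential and generalized order statistics, Metrika \textbf{58}, 293--310, (2003).

\item Dembi\'nska, A. and Weso\l owski, J., Linearity of regression for non-adjacent order statistics, Metrika \textbf{48}, 215--222, (1998).

\item Dembi\'nska, A. and Weso\l owski, J., Linearity of regression for non-adjacent record values, J. Statist. Plann. Inference \textbf{90}, 195--205, (2000).

\item Dietrich, N.P., Archimedean copulas are uniquely determined by their Kendall distribution function in dimension $d\ge4$, arXiv:2611.41064, (2026).

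\item Ferguson, T.S., On characterizing distributions by properties of order statistics, Sankhy\=a Ser. A \textbf{29}, 265--278, (1967).

\item Franco, M. and Ruiz, J.M., On characterization of continuous distributions with adjacent order statistics, Statistics \textbf{26}, 375--385, (1995).

\item Franco, M. and Ruiz, J.M., On characterization of continuous distributions by conditional expectation of record values, Sankhy\=a Ser. A \textbf{58}, 135--141, (1996).

\item Genest, C., Ne\v{s}lehov\'a, J. and Ziegel, J., Inference in multivariate Archimedean copula models, TEST \textbf{20}, 223--256, (2011).

\item J\o rgensen, B., Goegebeur, Y. and Mart\'{\i}nez, J.R., Dispersion models for extremes, arXiv preprint, (2007).

\item Kamps, U., A Concept of Generalized Order Statistics, Teubner, Stuttgart, 1995.

\item Karczewski, R. and Weso\l owski, J., Linearity of regression for weak records, revisited, arXiv:1511.00224, (2015).

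\item Lau, K.-S. and Rao, C.R., Integrated Cauchy functional equation and characterizations of the exponential law, Sankhy\=a Ser. A \textbf{44}, 72--90, (1982).

\item L\'opez-Bl\'azquez, F., Linear prediction of weak records: the discrete case, Theory Probab. Appl. \textbf{48}, 718--723, (2004).

\item McNeil, A.J. and Ne\v{s}lehov\'a, J., Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions, Ann. Statist. \textbf{37}, 3059--3097, (2009).

\item Morris, C.N., Natural exponential families with quadratic variance functions, Ann. Statist. \textbf{10}, 65--80, (1982).

\item Stepanov, A.V., A characterization theorem for weak records, Theory Probab. Appl. \textbf{38}, 762--764, (1993).

\item Weso\l owski, J. and Ahsanullah, M., Linearity of regression for non-adjacent weak records, Statist. Sinica \textbf{11}, 39--52, (2001).

\item Yanev, G.P., Characterization of exponential distribution through bivariate regression of record values revisited, arXiv:1702.06195, (2017).
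\end{itemize}

\end{document}
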